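\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\tre}{{\rm tr}_8\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}
\begin{document}
\baselineskip 18pt

\begin{titlepage}
\begin{center}
{\Large \bf Multitrace Deformations beyond Leading Order\\[4pt]
and the Big Crunch in $AdS_4\times S_7$}

\vspace{20pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the large-$N$ effective action for multitrace deformations by one
order. For triple-trace deformations of a three dimensional CFT, this gives
the leading beta function, to all orders in the couplings, in terms of a
three-point coefficient and the double-trace anomalous dimensions. We use it
to find the running of all triple-trace couplings of the strongly coupled
M2-brane theory. The flow is a gradient flow. Contrary to a conjecture of
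Elitzur, Giveon, Porrati and Rabinovici, the deformation dual to the
Hertog-Horowitz big crunch is not infrared irrelevant: it contains an
operator of dimension $3-1184/(\pi^2c_T)$. The perturbation by that operator
needs no UV completion and has the same crunching solutions at large $N$.
The runaway still takes a finite time when the running is included. We also
find a non-supersymmetric, $SO(8)$ invariant fixed point.
\end{abstract}
\end{titlepage}

\section{Introduction}

A big crunch in $AdS_4$ can be described by a three dimensional field theory
with a potential that is unbounded below. The best known example is due to
Hertog and Horowitz~\cite{hh}. They deform the CFT on $N$ M2-branes by the
cube of an operator $\cO$ of dimension one. The deformation changes the
boundary condition of a bulk scalar~\cite{w}, and smooth initial data then
evolve into a singularity that reaches the boundary in finite time.

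Elitzur, Giveon, Porrati and Rabinovici~\cite{egpr} studied this system with
the formula
\begin{equation}
F_V[\sigma]=F[\sigma]+\int d^3x\,V(\sigma).
\label{lead}
\end{equation}
Here $F$ and $F_V$ are the effective actions for $\sigma=\langle\cO\rangle$
before and after a deformation $V(\cO)$. The formula holds at $N=\infty$,
where $\cO^3$ is exactly marginal. Guided by the $O(N)$ model, they
conjectured that the deformation becomes infrared irrelevant at finite $N$.
The crunch would then depend on an unknown UV completion, and string theory
in AdS would not be obliged to resolve it.

Deciding this requires the beta function one order beyond
Eq.~(\ref{lead}). For the $O(N)$ model it has long been known~\cite{p}.
Craps, Hertog and Turok~\cite{cht} computed it for the ABJM
theory~\cite{abjm} at zero 't~Hooft coupling, where the problem reduces to
an $O(N)\times O(N)$ vector model, and found a UV fixed point. They noted
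that in the regime described by gravity one would have to go beyond
classical supergravity. Aharony, Jain and Minwalla~\cite{ajm} showed that in
Chern-Simons vector models the beta function comes from one loop of a
collective field, and is a cubic polynomial; see also~\cite{dln}. Its lower
coefficients were expressed there through four- and five-point functions and
through data subleading in $1/N$. To our knowledge the strongly coupled
M2-brane problem has remained open. We solve it here by combining the
one-loop idea with the operator product expansion (OPE). The only dynamical
input needed is one anomalous dimension, computed by Zhou~\cite{z}.

In section 2 we collect the known facts about the M2-brane theory. In
section 3 we derive the correction to Eq.~(\ref{lead}) and the general beta
function, and recover the vector model results. In section 4 we obtain the
M2-brane beta function, Eq.~(\ref{main}), and test its coefficients by an
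independent calculation in the bulk. In section 5 we show that the
conjecture fails, construct a UV complete theory with a crunch, and find a
new fixed point. Section 6 discusses the range of validity of these results.
Throughout we assume the AdS/CFT duality and work in the $1/N$ expansion.

\section{The M2-Brane Theory and its Marginal Deformations}

Consider the $U(N)_k\times U(N)_{-k}$ ABJM theory at large $N$ and fixed
$k$. Its dual is M-theory on $AdS_4\times S_7/Z_k$; the case treated
in~\cite{hh,egpr} is $k=1$. The expansion parameter is $1/c_T$, where
\begin{equation}
c_T\simeq{32L^2\over\pi G}\simeq{64\over3\pi}\sqrt{2k}\,N^{3/2}
\label{ct}
\end{equation}
is the stress tensor two-point coefficient, equal to one for a free scalar.

For $k=1,2$ the stress tensor multiplet contains $n=35$ scalars $\cO_a$ of
dimension exactly one. We label them by traceless symmetric $8\times8$
matrices $E_a$ with $\tre E_aE_b=\delta_{ab}$, and write
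$\hat\sigma=\sigma_aE_a$. The symbol $\tr$ will denote a trace over the
indices $a,b$. We normalize the operators so that
\begin{equation}
\langle\cO_a\cO_b\rangle={\delta_{ab}\over x^2},\qquad
\langle\cO_a\cO_b\cO_c\rangle={C\,d_{abc}\over|x_{12}||x_{13}||x_{23}|}.
\label{23}
\end{equation}
Supersymmetry makes $C^2c_T$ the same in all theories with sixteen
supercharges~\cite{clpy}. The free theory has $c_T=16$ and
$\cO_a=X^TE_aX/\sqrt2$, with $\langle XX\rangle=1/|x|$. Wick contraction
then gives
\begin{equation}
d_{abc}=\tre E_aE_bE_c,\qquad C^2={128\over c_T}.
\label{C}
\end{equation}

The scalars of dimension near two in $\cO\times\cO$ transform in
${\bf294}+{\bf300}+{\bf35}+{\bf1}$. The first three belong to short or
semishort multiplets, and have dimension exactly two~\cite{clpy}. The
singlet has dimension $2-1120/(\pi^2c_T)+O(c_T^{-5/3})$~\cite{z,c}. So the
dilatation operator acts on double-trace operators as
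$D[\cO_a\cO_b]=2[\cO_a\cO_b]+\gamma_{ab,cd}[\cO_c\cO_d]$, with
\begin{equation}
\gamma_{ab,cd}=-{32\over\pi^2c_T}\,\delta_{ab}\delta_{cd}.
\label{gam}
\end{equation}

For $k\geq3$ the orbifold keeps the $n=15$ matrices that commute with the
complex structure. Tree-level correlators of $Z_k$ invariant bulk fields
equal those of the parent theory with the same $G$. Hence
Eqs.~(\ref{23})--(\ref{gam}) still hold at leading order, with the indices
restricted.

The general triple-trace deformation adds to the Euclidean Lagrangian the
potential $V(\cO)$, where
\begin{equation}
V(\sigma)={C\over6\pi^3}\,\lambda(\sigma),\qquad
\lambda(\sigma)=\lambda_{abc}\sigma_a\sigma_b\sigma_c .
\label{V}
\end{equation}
The symmetric tensor $\lambda$ is held fixed at large $N$. For $n=35$ it has
$7770$ components. The Hertog-Horowitz deformation is
\begin{equation}
\lambda(\sigma)=-f\,(e\cdot\sigma)^3,\qquad
\hat e={1\over\sqrt8}\,{\rm diag}(1,1,1,1,-1,-1,-1,-1).
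\label{HH}
\end{equation}
Constant VEVs of either sign along $e$ are realized by supersymmetric
Coulomb branch vacua~\cite{cglp}, on which $F=0$. By Eq.~(\ref{lead}), every
$f\neq0$ therefore destabilizes the theory~\cite{hh,pap}.

\section{Multitrace Deformations at One Loop and their Use}

In this section we consider any unitary 3d CFT with a large parameter $c$
and scalars $\cO_a$ of dimension one, normalized as in Eq.~(\ref{23}).
Their connected $m$-point functions are $O(c^{1-m/2})$. We assume the OPE
\begin{equation}
\cO_a(x/2)\,\cO_b(-x/2)={\delta_{ab}\over x^2}+{Cd_{abc}\,\cO_c\over|x|}
+\gamma_{ab,cd}\,[\cO_c\cO_d]\log|x|+\dots
\label{ope}
\end{equation}
The logarithm comes from expanding $|x|^{\gamma}$, with $\gamma=O(1/c)$. The
omitted terms are independent of $x$, or odd in $x$, or vanish as $x\to0$,
or are of higher order in $1/c$. By section 2, the M2-brane theory satisfies
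these assumptions.

Let $J$ be the source that produces the VEV $\sigma$ in the undeformed
theory, and set $\eta=\cO-\sigma$. We take $\sigma=O(c^{1/2})$, so that $F$
and $V$ are $O(c)$. We regulate $V(\cO)$ by smearing $\cO$ over a distance
$1/\Lambda$. By definition,
\begin{equation}
e^{-F[\sigma]}=\Big\langle e^{-\int J\eta}\Big\rangle,\qquad
e^{-F_V[\sigma]}=\Big\langle e^{-\int[V(\cO)+J_V\eta]}\Big\rangle ,
\end{equation}
where $J_V$ is adjusted so that $\eta$ has zero mean in the deformed theory.
Expand $V$ around $\sigma$ and define $j=J_V+V'(\sigma)-J$. This gives the
identity
\begin{equation}
e^{-F_V}=e^{-F-\int V(\sigma)}
\Big\langle\exp\Big(-\int\big[j\eta+\tfrac12V''\eta^2
+\tfrac16V'''\eta^3\big]\Big)\Big\rangle_J .
\label{exact}
\end{equation}
The last average is the normalized one of the undeformed theory with source
$J$.

In that average $\eta$ has zero mean. Its two-point function, $G_\sigma$,
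is $O(1)$, and its $m$-th cumulant is $O(c^{1-m/2})$. Also $V''=O(1)$ and
$V'''=O(c^{-1/2})$. A tadpole needs a cubic vertex or an odd cumulant, so
$j=O(c^{-1/2})$. Every vacuum graph that is not Gaussian thus contains two
factors of order $c^{-1/2}$, or a cumulant of order $1/c$ or smaller. Doing
the Gaussian integral we find
\begin{equation}
F_V[\sigma]=F[\sigma]+\int d^3x\,V(\sigma)
+{1\over2}\Tr\log\big[1+G_\sigma V''(\sigma)\big]+O(1/c).
\label{oneloop}
\end{equation}
For quadratic $V$ and $\sigma=0$ the new term is the determinant of Gubser
and Klebanov~\cite{gk}. In Eq.~(\ref{oneloop}), $F$ is the {\em exact}
effective action of the undeformed CFT. It contains all bulk loops that do
not feel the deformation. We need not compute them, since $F$ does not
depend on $\Lambda$.

The divergences of the determinant are fixed by the short distance behavior
of $G_\sigma$, which follows from the OPE. One point needs care. The source
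$J$ has dimension two, so it could add a term $J\log|x|$ to
Eq.~(\ref{ope}). By dimensional analysis such a term is linear in $J$, and
can be read off the three-point function with $J$ constant:
\begin{equation}
-{Cd_{abc}J_c\over|x|}\int_{|y|<R}{d^3y\over|y||y-x|}
=-Cd_{abc}J_c\Big({4\pi R\over|x|}-2\pi\Big).
\end{equation}
The first term is part of $\langle\cO_c\rangle/|x|$ and the second is
constant. There is no logarithm.

Now take the expectation value of Eq.~(\ref{ope}), using large-$c$
factorization, $\langle[\cO_c\cO_d]\rangle\simeq\sigma_c\sigma_d$. Define
the $n\times n$ matrices
\begin{equation}
(d_\sigma)_{ab}=d_{abc}\sigma_c,\qquad
(\lambda_\sigma)_{ab}=\lambda_{abc}\sigma_c,\qquad
(\gamma_\sigma)_{ab}=\gamma_{ab,cd}\sigma_c\sigma_d .
\end{equation}
The Fourier transforms of $1/x^2$, $1/|x|$ and $\log|x|$ are $2\pi^2/p$,
$4\pi/p^2$ and $-2\pi^2/p^3$. At large momentum, therefore,
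\begin{equation}
G_\sigma(p)={2\pi^2\over p}+{4\pi C\,d_\sigma\over p^2}
-{2\pi^2\gamma_\sigma\over p^3}+\dots
\label{Gp}
\end{equation}
Terms odd in $p$ come from operators with spin. These have dimension at
least two, so they start at order $p^{-3}$, where they drop out of the
angular integral. Gradients of $\sigma$ can be ignored too: the only scalar
of dimension three that contains them is the total derivative
$\partial^2\sigma$.

The power divergences of Eq.~(\ref{oneloop}) renormalize couplings of degree
at most two in $\sigma$, which we tune to zero. The coefficient of $p^{-3}$
in $\tr\log(1+G_\sigma V'')$ is
\begin{equation}
-2\pi^2\,\tr\gamma_\sigma V''-8\pi^3C\,\tr d_\sigma V''^2
+{8\pi^6\over3}\,\tr V''^3 .
\end{equation}
It multiplies $\frac12\int d^3p/(2\pi p)^3=(\log\Lambda)/4\pi^2$. The
divergence is a cubic polynomial in $\sigma$, so it can be absorbed in $V$,
and no other coupling is generated at this order. Demanding that $F_V$ be
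independent of $\Lambda$, and writing $\mu$ for the running scale, we get
\begin{equation}
\mu{dV\over d\mu}={1\over2}\tr\gamma_\sigma V''
+2\pi C\,\tr d_\sigma V''^2-{2\pi^4\over3}\,\tr V''^3 .
\label{betaV}
\end{equation}
In the normalization~(\ref{V}) we have $V''=C\lambda_\sigma/\pi^3$, and this
becomes
\begin{equation}
\mu{d\lambda(\sigma)\over d\mu}=3\,\tr\gamma_\sigma\lambda_\sigma
+{4C^2\over\pi^2}\Big[3\,\tr d_\sigma\lambda_\sigma^2
-\tr\lambda_\sigma^3\Big].
\label{beta}
\end{equation}
This is the complete beta function at order $1/c$. We have not assumed that
$\lambda$ is small.

Here are two checks, followed by two consequences that we need later.
\begin{enumerate}
\item Take the $O(N)$ model with potential $g_6(\phi^2)^3/6N^2$. Then
$\cO=4\pi\phi^2/\sqrt{2N}$, $d=1$, $C^2=8/N$, $\gamma=0$ and
$\lambda=g_6/64$. Equation~(\ref{beta}) gives
\begin{equation}
\mu{dg_6\over d\mu}={3\over2\pi^2N}\Big(g_6^2-{g_6^3\over192}\Big).
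\end{equation}
This is the known sum of two- and four-loop graphs~\cite{p}.

\item Take two copies of that model, so that $d_{111}=d_{222}=1$. Let
$g_{111},\dots,g_{222}$ be the coefficients of the four sextic monomials,
normalized like $g_6$. The $\sigma_1^3$ term of Eq.~(\ref{beta}) is
\begin{align}
{2\pi^2N\over3}\,\mu{dg_{111}\over d\mu}={}&g_{111}^2+{g_{112}^2\over9}
\nonumber\\
&-{1\over192}\Big(g_{111}^3+{g_{111}g_{112}^2\over3}
+{g_{112}^2g_{122}\over9}+{g_{122}^3\over27}\Big).
\end{align}
This and the other three components agree with Eq.~(4.13) of~\cite{cht}.

\item The star-triangle identity reads
$\int d^3y\prod_{i=1}^3|x_i-y|^{-2}=\pi^3/(|x_{12}||x_{13}||x_{23}|)$. So,
at leading order, the deformation changes the three-point coefficient to
\begin{equation}
C\,(d_{abc}-\lambda_{abc}).
\label{3pt}
\end{equation}

\item The derivation of Eq.~(\ref{betaV}) allows a quadratic term in $V$.
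Linearizing in that term gives the double-trace anomalous dimensions of the
deformed theory:
\begin{equation}
\gamma_\sigma(\lambda)=\gamma_\sigma+{4C^2\over\pi^2}
\big(d_\sigma\lambda_\sigma+\lambda_\sigma d_\sigma-\lambda_\sigma^2\big).
\label{gl}
\end{equation}
\end{enumerate}

\section{The Running Couplings and their $AdS_4$ Dual}

Substituting Eqs.~(\ref{C}) and~(\ref{gam}) in Eq.~(\ref{beta}) we obtain
our main result. With $\sigma^2=\sigma_a\sigma_a$, the triple-trace
couplings of the M2-brane theory run as
\begin{equation}
\mu{d\lambda(\sigma)\over d\mu}={512\over\pi^2c_T}
\Big[-{3\over16}\,\sigma^2\,\tr\lambda_\sigma
+3\,\tr d_\sigma\lambda_\sigma^2-\tr\lambda_\sigma^3\Big]+o(1/c_T).
\label{main}
\end{equation}
The linear term has no analog in the free vector models. It was argued
in~\cite{cht} that linear terms are absent because the dimension of $\cO$ is
protected. That argument covers the self-energy of each factor of $\cO^3$,
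but not the interaction between two factors.

Since $\tr\lambda_\sigma=\frac16\nabla_\sigma^2\lambda(\sigma)$, the linear
term annihilates harmonic cubics. Every cubic is a harmonic one plus
$(v\cdot\sigma)\sigma^2$ for some vector $v$, and
$\nabla_\sigma^2[(v\cdot\sigma)\sigma^2]=2(n+2)\,v\cdot\sigma$. So exactly
$n$ triple-trace operators acquire an anomalous dimension at this order,
namely
\begin{equation}
\cR_a=[\cO_a\cO_b\cO_b],\qquad
\Delta_{\cR}=3-\delta,\qquad
\delta={32(n+2)\over\pi^2c_T}.
\label{R}
\end{equation}
They are {\em relevant}. The numerator of $\delta$ is $1184$ for $k=1,2$ and
$544$ for $k\geq3$.

In global AdS, $\delta$ is the binding energy of three quanta in the lowest
mode. It is a sum over pairs, as in the Hamiltonian treatments
of~\cite{fs}. This picture also shows that mixing with other primaries of
dimension three does not alter Eq.~(\ref{R}). A connected amplitude for
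three quanta to become two is $O(c_T^{-3/2})$. The amplitude with a
spectator would mix protected operators in the $\bf294$, and vanishes. The
amplitude for three quanta to become one also vanishes, since the only
parity-even single-trace scalar of dimension three is half-BPS. The
orbifolds inherit these tree-level statements.

Let us now test the coefficients against supergravity. Set $8\pi G=L=1$, so
that $c_T=256$ and $C^2=1/2$. The 35 bulk scalars form a matrix $X$ with
potential $U=-[(\tre X)^2-2\,\tre X^2]/16$~\cite{cglp}. For the rest of
this section $e$ is any unit vector. On the line $X=\exp(2\varphi\hat e)$
the field $\varphi$ is canonical, and
\begin{equation}
U=-3-\varphi^2+u\varphi^4+\dots,\qquad u=-{1\over6}+{2\over3}\rho,\qquad
\rho=\tre\hat e^4-{1\over8}=e\cdot d_e^2\,e .
\label{U}
\end{equation}
Near the boundary $\varphi_a=\alpha_a/r+\beta_a/r^2+\dots$.

The supersymmetric boundary condition differs from the Neumann condition
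$\beta=0$ by a cubic boundary term~\cite{fppw}. There is no cubic scalar
vertex in the bulk, so the three-point function vanishes when $\beta=0$. By
Eq.~(\ref{3pt}), the Neumann condition is thus the point $\lambda=d$. The
Neumann propagator is $\langle\alpha\alpha\rangle=1/(2\pi^2x^2)$. Hence, up
to a choice of sign for $\varphi$, we have $\cO=\sqrt2\pi\alpha$ and
$V=\lambda(\alpha)/3$. The general boundary condition is then
\begin{equation}
\beta_a=(\lambda_{abc}-d_{abc})\,\alpha_b\alpha_c .
\label{bc}
\end{equation}
At $\lambda=d$, Eq.~(\ref{gl}) predicts that two quanta polarized along $e$
have mean interaction energy
\begin{equation}
e\cdot\gamma_e(d)\,e=-{1\over8\pi^2}+{2\rho\over\pi^2}.
\label{pred}
\end{equation}

We can compute this energy directly. At second order $\varphi$ sources only
the metric. For spherical configurations write $g^{rr}=1+r^2-m/r$, and let
$4\pi r^2\Pi$ be the momentum conjugate to $\varphi$. With
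$Y=\varphi'^2+\Pi^2$, the Hamiltonian constraint is
\begin{equation}
m'=r^2\Big[{1\over2}(1+r^2)Y-\varphi^2+u\varphi^4\Big]-{1\over2}\,r\,m\,Y .
\end{equation}
The energy is $H=4\pi\lim_{r\to\infty}(m+\alpha^2r/2)$. With $r=\tan\theta$,
the lowest mode is $\varphi=q\cos\theta$, $\Pi=p\cos^3\theta$. At second
order the constraint gives $m=q^2m_q+p^2m_p$, where
\begin{equation}
m_q={\theta+\sin\theta\cos\theta\over4}-{\tan\theta\over2},\qquad
m_p={\theta-\sin\theta\cos\theta\over4}.
\end{equation}
At fourth order we use
$rY\,dr=(q^2\sin^3\theta\cos\theta+p^2\sin\theta\cos^3\theta)\,d\theta$ and
\begin{align}
\int_0^{\pi/2}d\theta\,\sin^3\theta\cos\theta\;(m_q,m_p)
&={\pi\over256}\,(-17,\,3),\nonumber\\
\int_0^{\pi/2}d\theta\,\sin\theta\cos^3\theta\;(m_q,m_p)
&={\pi\over256}\,(-3,\,1).
\end{align}
Together with $\int r^2\varphi^4dr=\pi q^4/4$, these give
\begin{equation}
H={\pi^2\over2}(q^2+p^2)+{\pi^2\over128}(17q^4-p^4)+\pi^2u\,q^4 .
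\end{equation}
The mode has unit frequency, so the first term is the number of quanta $Q$.
Both $q^4$ and $p^4$ average to $3Q^2/2\pi^4$ over a period. The energy
shift is therefore the number of pairs, $Q^2/2$, times
\begin{equation}
{3\over\pi^2}\Big({1\over8}+u\Big)=-{1\over8\pi^2}+{2\rho\over\pi^2}.
\end{equation}
This equals Eq.~(\ref{pred}) for every $e$. The constant confirms the sign
and size of the linear term in Eq.~(\ref{main}). The term in $\rho$ confirms
the normalization of the nonlinear terms.

\section{More on the Flows and their Instabilities}

Define the RG time $\tau=(512/\pi^2c_T)\log\mu$. For four symmetric tensors
let
\begin{equation}
T(w,x,y,z)=w_{abc}\,x_{aij}\,y_{bjl}\,z_{cli}.
\end{equation}
The indices are contracted along the edges of a tetrahedron, so $T$ is
symmetric in its four arguments. It follows that Eq.~(\ref{main}) is a
gradient flow:
\begin{equation}
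{d\lambda\over d\tau}=\nabla A,\qquad
A=-{3\over32}\lambda_{aac}\lambda_{bbc}+T(d,\lambda,\lambda,\lambda)
-{1\over4}T(\lambda,\lambda,\lambda,\lambda).
\label{grad}
\end{equation}
The metric is $|\lambda|^2=\lambda_{abc}\lambda_{abc}$. Since
$dA/d\tau=|\nabla A|^2$, the function $A$ can only decrease towards the
infrared. It vanishes at the undeformed CFT.

Start the flow at $\lambda(\sigma)=-f(e\cdot\sigma)^3$. There
\begin{equation}
A=-{3\over32}f^2-f^3\,\tre\hat e^3-{1\over4}f^4 .
\label{A0}
\end{equation}
The direction~(\ref{HH}) has $\tre\hat e^3=0$, and so does the one used
in~\cite{cht}. Thus $A<0$ for every $f\neq0$, and the infrared flow stays a
finite distance away from $\lambda=0$. So {\em the Hertog-Horowitz
deformation is not infrared irrelevant}, for either sign and any size of
$f$. The conjecture of~\cite{egpr} fails at large finite $N$.

For small $f$ the reason is visible in the decomposition
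\begin{equation}
(e\cdot\sigma)^3={3\over n+2}\,(e\cdot\sigma)\,\sigma^2+\mbox{harmonic}.
\end{equation}
The first term is the relevant operator~(\ref{R}), whose coupling grows as
$\mu^{-\delta}$. In fact the couplings reach order one however small $f$ is.
If the trajectory stays bounded, it accumulates at critical points with
$A<0$. A polynomial has finitely many critical values, so these points lie
outside a fixed neighborhood of the origin.

This alone does not remove the objection to the crunch, because the harmonic
couplings might still grow in the UV. To avoid that, perturb the CFT by
$-e\cdot\cR$ alone, with $e$ as in Eq.~(\ref{HH}). The corresponding
trajectory is
\begin{equation}
\lambda=\sum_{l\geq1}\epsilon^l\lambda^{(l)},\qquad
\epsilon=\Big({M\over\mu}\Big)^{\delta},\qquad
\lambda^{(1)}(\sigma)=-(e\cdot\sigma)\,\sigma^2,
\label{traj}
\end{equation}
where $M$ is a mass scale.

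To see that it exists, let ${\cal L}$ be the linear part of
Eq.~(\ref{grad}). It is symmetric, with eigenvalues $0$ and $-\omega$, where
$\omega=(n+2)/16$; also $d\epsilon/d\tau=-\omega\epsilon$. At order
$\epsilon^l$ the flow equation expresses $(l\omega+{\cal L})\lambda^{(l)}$
through products of two or three lower coefficients. For $l\geq2$ the
inverse of $l\omega+{\cal L}$ has norm at most $1/\omega$. So the
coefficients are unique, and the series is majorized by the solution of
\begin{equation}
x=|\lambda^{(1)}|\,\epsilon+\omega^{-1}(b_2x^2+b_3x^3),\qquad x(0)=0 .
\end{equation}
Here $b_2$ and $b_3$ are the norms of the bilinear and trilinear terms of
the flow. This solution is analytic at $\epsilon=0$, so the
series~(\ref{traj}) converges for small $\epsilon$. All couplings vanish as
$\mu\to\infty$, and the UV limit is the undeformed M2-brane theory.

By uniqueness, every $\lambda^{(l)}$ is invariant under the stabilizer of
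$e$. This contains $SO(4)\times SO(4)$ for $k\leq2$, and
$S(U(2)\times U(2))$ for $k\geq3$. In both cases the only invariant vectors
are the multiples of $e$. Therefore
\begin{equation}
\lambda_{abc}e_be_c=-f(\mu)\,e_a,\qquad f(\mu)=\epsilon+O(\epsilon^2).
\end{equation}
Moreover $d_{abc}e_be_c=0$, since $\hat e^2$ is proportional to the
identity. So for $\alpha_a=\alpha e_a$ the boundary condition~(\ref{bc})
becomes
\begin{equation}
\beta_a=-f\alpha^2e_a .
\end{equation}
It sources no other field, and it is exactly the condition of~\cite{hh}.
Hence, at leading order in $1/N$, the crunching solutions of~\cite{hh} with
small $f$ are solutions of a {\em relevant} perturbation of the M2-brane
theory.

The running matters once $\log\alpha$ is of order $c_T$, and we must check
that it does not stop the fall. Put the theory on $R\times S^2$ with unit
radius, and take $M^\delta\ll1$. As in~\cite{egpr}, conformal invariance
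fixes the two-derivative part of $F$ up to a constant $K$. It is positive,
because this term is the kinetic energy of the branes on the Coulomb branch.
The logarithm in Eq.~(\ref{oneloop}) is cut off in the infrared at momenta
of order $\alpha$. The leading logarithms are thus summed by evaluating $f$
at $\mu=\alpha$. Up to an overall factor, a homogeneous configuration then
has energy
\begin{equation}
E={K\over8}\Big({\dot\alpha^2\over\alpha}+\alpha\Big)
-{1\over3}M^\delta\alpha^{3-\delta}.
\label{E}
\end{equation}
At $E=0$ this reads $(\dot\alpha/\alpha)^2=(\alpha/\alpha_0)^{2-\delta}-1$,
with $\alpha_0^{2-\delta}=3K/(8M^\delta)$. The solution is
\begin{equation}
\alpha(t)={\alpha_0\over(\cos\nu t)^{1/\nu}},\qquad \nu=1-{\delta\over2}.
\label{sol}
\end{equation}
For $\delta=0$ this is the runaway of~\cite{hh,egpr}. With the running
included, the VEV still diverges, at the slightly later time
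\begin{equation}
t_*={\pi\over2-\delta}.
\end{equation}
The corrections to Eq.~(\ref{E}) are controlled by $f(\alpha)$,
$\dot\alpha^2/\alpha^4$ and $1/\alpha^2$. On the solution the last two add
up to $8f(\alpha)/3K$. All three are small initially and tend to zero as
$t\to t_*$, so the expansion improves as the singularity is approached.

Finally, Eq.~(\ref{main}) can be solved on the $SO(8)$ invariant line
$\lambda=y\,d$, for $n=35$. The linear term drops out, since
$\tr d_\sigma=0$. Let $s_i$ be the eigenvalues of $\hat\sigma$. On symmetric
$8\times8$ matrices the map $B:Z\mapsto\frac12\{\hat\sigma,Z\}$ has
eigenvalues $(s_i+s_j)/2$, with $i\leq j$. The matrix $d_\sigma$ is $B$ with
the unit vector ${\bf1}/\sqrt8$ projected out. In that vector $B^l$ has
expectation value $\tre\hat\sigma^l/8$. Using $\sum_is_i=0$ we get
\begin{equation}
\tr d_\sigma^2=\Big({5\over2}-{2\over8}\Big)\sigma^2={9\over4}\sigma^2,\qquad
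\tr d_\sigma^3=\Big({3\over2}-{3\over8}\Big)\tre\hat\sigma^3
={9\over8}\,\tre\hat\sigma^3 .
\end{equation}
Hence
\begin{equation}
\mu{dy\over d\mu}={576\over\pi^2c_T}\,y^2(3-y).
\label{y}
\end{equation}
There is a UV fixed point at $y=3$, dual to the boundary condition
$\beta_a=2d_{abc}\alpha_b\alpha_c$. By Eqs.~(\ref{gl}) and~(\ref{y}), its
singlet operators have dimensions
\begin{equation}
\Delta_{\cO^2}=2-{4576\over\pi^2c_T},\qquad
\Delta_{\cO^3}=3-{5184\over\pi^2c_T}.
\end{equation}

For $k=2$ these are the only parity-even singlet scalars that are relevant
or nearly marginal (cf.~\cite{gp}). Once the first is tuned, the flow is
one dimensional. The zero at $y=3$ is simple, so it survives higher orders
in $1/c_T$. The fixed point has no ground state, however, because
$\tre\hat\sigma^3$ takes both signs on the Coulomb branch. This agrees with
the expectation of~\cite{ov} for non-supersymmetric AdS vacua. Table 1
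collects the results of this section.

\begin{table}[t]\centering
\caption{Triple-Trace Perturbations of the M2-Brane Theory at Order $1/c_T$}
\vspace{6pt}
\begin{tabular}{ccc}
$\lambda(\sigma)$ & UV limit & IR irrelevant\\ \hline
$-f(e\cdot\sigma)^3$, $\;\tre\hat e^3=0$ & not determined & No\\
$-\epsilon\,(e\cdot\sigma)\sigma^2+O(\epsilon^2)$ & undeformed CFT & No\\
$y\,\tre\hat\sigma^3$, $\;y<0$ & undeformed CFT & No\\
$y\,\tre\hat\sigma^3$, $\;0<y<3$ & $y=3$ & Yes\\
$y\,\tre\hat\sigma^3$, $\;y\geq3$ & $y=3$ & No
\end{tabular}
\end{table}

\section{Discussion/Conclusions}

The $O(N)$ model misses an essential feature of the M2-brane theory. At the
free point, the dimension of a multitrace operator is the sum of the
dimensions of its factors. In $AdS_4\times S_7$ two quanta in the singlet
channel attract each other. Their binding energy makes one multiplet of
triple-trace operators relevant, and at small coupling this effect dominates
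the running.

Equation~(\ref{main}) holds at large $c_T$ with $\lambda$ bounded, and it
sums the powers of $c_T^{-1}\log\mu$. It does not tell us the fate of a
trajectory that leaves this domain. We have also not determined the UV end
of the trajectory through the pure cube~(\ref{HH}). Other marginal couplings
can be generated at higher orders, for example double traces of the
dimension $3/2$ operators present for $k=1,3$. Such couplings run already at
leading order~\cite{w,dkr}, and statements about long flows at finite
$\lambda$ apply as long as they stay small. This qualification does not
affect the dimension~(\ref{R}), the infrared growth of a small
Hertog-Horowitz coupling, or the relevant flow at small $\epsilon$, all of
which concern a neighborhood of the undeformed CFT. For the $k=2$ fixed
point, symmetry excludes such couplings.

It was proposed in~\cite{egpr} that the $AdS_4$ crunch belongs to a class of
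singularities whose initial data are ill defined near the boundary at finite
$N$. The theory~(\ref{traj}) is not in that class. It approaches the
supersymmetric CFT at short distances, it needs no cutoff, and its
runaway~(\ref{sol}) has finite energy. In this respect it resembles the
asymptotically free double-trace model in $AdS_5$ studied in~\cite{cht5}.
Here, however, the running is suppressed by $1/c_T$, so the AdS invariant
classical solutions remain accurate over an exponentially large range of
scales. One may still stabilize the potential by adding irrelevant
operators, but renormalization does not force this. Whether the evolution
can be continued beyond $t_*$ remains an open question.

\begin{thebibliography}{00}
\bibitem{hh} T.~Hertog and G.~T.~Horowitz, JHEP {\bf 0407}, 073 (2004)
[arXiv:hep-th/0406134]; JHEP {\bf 0504}, 005 (2005) [arXiv:hep-th/0503071].
\bibitem{w} E.~Witten, arXiv:hep-th/0112258; M.~Berkooz, A.~Sever and
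A.~Shomer, JHEP {\bf 0205}, 034 (2002) [arXiv:hep-th/0112264].
\bibitem{egpr} S.~Elitzur, A.~Giveon, M.~Porrati and E.~Rabinovici,
JHEP {\bf 0602}, 006 (2006) [arXiv:hep-th/0511061].
\bibitem{p} R.~D.~Pisarski, Phys.\ Rev.\ Lett.\ {\bf 48}, 574 (1982).
\bibitem{cht} B.~Craps, T.~Hertog and N.~Turok, arXiv:0905.0709.
\bibitem{abjm} O.~Aharony, O.~Bergman, D.~L.~Jafferis and J.~Maldacena,
JHEP {\bf 0810}, 091 (2008) [arXiv:0806.1218].
\bibitem{ajm} O.~Aharony, S.~Jain and S.~Minwalla, arXiv:1808.03317.
\bibitem{dln} L.~Di~Pietro, E.~Lauria and P.~Niro, arXiv:2012.07733.
\bibitem{z} X.~Zhou, arXiv:1712.02800.
\bibitem{clpy} S.~M.~Chester, J.~Lee, S.~S.~Pufu and R.~Yacoby,
arXiv:1406.4814.
\bibitem{c} S.~M.~Chester, arXiv:1803.01379; S.~M.~Chester, S.~S.~Pufu and
X.~Yin, arXiv:1804.00949.
\bibitem{cglp} M.~Cveti\v{c}, S.~S.~Gubser, H.~L\"u and C.~N.~Pope,
arXiv:hep-th/9909121.
\bibitem{pap} I.~Papadimitriou, arXiv:hep-th/0606038; JHEP {\bf 0705}, 075
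(2007) [arXiv:hep-th/0703152]; A.~Bernamonti and B.~Craps, JHEP {\bf 0908},
112 (2009) [arXiv:0907.0889].
\bibitem{gk} S.~S.~Gubser and I.~R.~Klebanov, arXiv:hep-th/0212138.
\bibitem{fs} A.~L.~Fitzpatrick and D.~Shih, arXiv:1104.5013; G.~Fardelli,
A.~L.~Fitzpatrick, W.~Li, A.~Mei and A.~Novikova, arXiv:2612.25293.
\bibitem{fppw} D.~Z.~Freedman, K.~Pilch, S.~S.~Pufu and N.~P.~Warner,
arXiv:1611.01888.
\bibitem{gp} S.~Giombi and E.~Perlmutter, JHEP {\bf 1803}, 026 (2018)
[arXiv:1709.09159].
\bibitem{ov} H.~Ooguri and C.~Vafa, arXiv:1610.01533.
\bibitem{dkr} A.~Dymarsky, I.~R.~Klebanov and R.~Roiban,
arXiv:hep-th/0505099.
\bibitem{cht5} B.~Craps, T.~Hertog and N.~Turok, arXiv:0712.4180.
\end{thebibliography}
\end{document}
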